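\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\J{\mathbb{J}}
\def\id{\mathrm{id}}
\def\ip#1#2{\langle #1,#2\rangle}

\title[Order and Cost of Semiexplicit Integrators]{Order and Cost of Semiexplicit Symplectic Integrators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jayawardana and Ohsawa proved that an explicit symplectic step in a doubled phase space, combined with a symmetric projection in $2d$ unknowns, is symplectic in the original phase space. We extend their theorem to a projection in $2dm$ unknowns, and show that it produces every symplectic Runge--Kutta method whose matrix is strictly lower triangular up to a term of rank $m$. The highest order of such a method with positive weights is exactly $4m+2$. With weights of both signs, every even order $r$ is reached with $O(r^3)$ stages and $4d$ unknowns. If the coefficients may depend on the time step, then $O(r^2)$ stages suffice with $4d$ unknowns, and $O(r^3)$ stages suffice with the original $2d$ unknowns. All the methods we construct are symmetric, preserve quadratic invariants, and evaluate only the gradient of the Hamiltonian.
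\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hamiltonian Systems and Implicit Integrators}
Let $V=T^*\R^d$ carry the symplectic form $\Omega(a,b)=a^T\J b$, where $\J$ is the standard symplectic matrix. For a smooth, possibly non-separable, Hamiltonian $H\colon V\to\R$, we wish to approximate the flow $\varphi_t$ of
\[
\dot z=f(z),\qquad f=\J\nabla H,\qquad dH=\Omega(f,\cdot\,).
\]
A Runge--Kutta method with $s$ stages and time step $h$ reads
\[
Y_i=z+h\sum_{j=1}^s a_{ij}f(Y_j),\qquad \Phi_h(z)=z+h\sum_{j=1}^s b_jf(Y_j).
\]
We call it \emph{symplectic} if
\begin{equation}\label{eq:sympl}
b_ia_{ij}+b_ja_{ji}=b_ib_j\quad\text{for all } i,j.
\end{equation}
It then preserves $\Omega$ and all linear and quadratic invariants \cite[Sections~IV.2 and VI.4]{HLW}. Under \eqref{eq:sympl}, stages of zero weight do not influence the others, and we discard them.

The method has \emph{order} $r$ if $\Phi_h=\varphi_h+O(h^{r+1})$ for all $d$ and $H$. All such estimates are locally uniform in $z$. This is the usual order, since any equation $\dot q=g(q)$ is part of the Hamiltonian system with $H=p^Tg(q)$.

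\subsection{Semiexplicit Integrators}
Pihajoki \cite{Pi} observed that the Hamiltonian $H(q,y)+H(x,p)$ on two copies of $V$ can be integrated explicitly by splitting; see also Tao \cite{Tao}. Jayawardana and Ohsawa \cite{JO} tied the two copies together by a symmetric projection. Their main theorem says that the resulting map is symplectic on $V$. Whatever the order, it requires one nonlinear solve in $2d$ unknowns.

Ohsawa \cite{Oh} showed that this method preserves quadratic invariants. McLachlan \cite{Mc} identified it as a monoimplicit symplectic Runge--Kutta method, and proposed to determine all such methods and their relative merits.

We say that a Runge--Kutta method has \emph{implicit rank at most $m$} if $(a_{ij})$ is a strictly lower triangular matrix plus a matrix of rank at most $m$. Its stages are then explicit functions of $2dm$ unknowns, and evaluating the equations for these unknowns costs $s$ gradients. We take ``monoimplicit'' to mean $m=1$.

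\subsection{Issues of Semiexplicit Integrators}
In \cite{JO,Oh,Mc} the order is raised by composition, which has two drawbacks. First, it introduces negative weights, whereas a symplectic Runge--Kutta method is algebraically stable exactly when its weights are positive \cite[Section~IV.12]{HW}.

Second, the compositions used there grow exponentially. After adjacent flows are merged, the Triple Jump has $2\cdot3^{r/2-1}+1$ stages at order $r$. Shorter product formulas can be inserted in the same scheme; see Murota, Dai, and Koczor \cite{MDK} for recent work on their overhead. We take an independent route and change the extended phase space itself.

\subsection{Main Results and Outline}
In Section~\ref{sec:method} we define a projection from $2m+1$ copies of $V$, with $2dm$ unknowns. Theorem~\ref{thm:proj} shows that it is symplectic and that it yields all symplectic Runge--Kutta methods of implicit rank at most $m$. The case $m=1$ contains the main theorem of \cite{JO} and gives the classification proposed in \cite{Mc}. Our two main results describe what this larger class can achieve.

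\begin{theorem}[Highest order with positive weights]\label{thm:barrier}
For every $m\ge1$, the highest order of a symplectic Runge--Kutta method with constant coefficients, positive weights, and implicit rank at most $m$ is exactly $4m+2$. It is attained by a symmetric method with $2m+4$ stages.
\end{theorem}

Thus the $2d$ unknowns of \cite{JO} allow order six with six stages and positive weights. The shortest sixth-order method in \cite{JO} has fifteen stages after merging.

\begin{theorem}[Cost of arbitrary order]\label{thm:cost}
For every even $r\ge2$ there are symmetric symplectic Runge--Kutta methods of order $r$ with the following properties.
\begin{center}
\begin{tabular}{c|c|c|c}
 & unknowns & coefficients & stages, at most\\ \hline
\textup{(i)} & $4d$ & constant & $2r(r+4)(2r+1)$\\
\textup{(ii)} & $4d$ & functions of $h$ & $10r(r+4)$\\
\textup{(iii)} & $2d$ & functions of $h$ & $r^2(r+4)$
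\end{tabular}
\end{center}
The coefficients are real and independent of $d$, $H$, and $z$. In \textup{(ii)} and \textup{(iii)} they satisfy \eqref{eq:sympl} for every $h\ne0$, and $\Phi_h$ extends smoothly to $h=0$.
\end{theorem}

The count in (ii) is within a constant factor of that of Gragg's explicit extrapolation method \cite{Gr}, which is not symplectic. We do not prove that the exponents in Theorem~\ref{thm:cost} are optimal. We also do not obtain $O(r^2)$ stages, constant coefficients, and $2d$ unknowns simultaneously. The results concern exact arithmetic: the coefficients can be very large, and we make no claim about practical efficiency.

Section~\ref{sec:positive} proves Theorem~\ref{thm:barrier}. Its upper bound starts from the classical stage order argument for positive weights, as in Hairer's barrier for diagonally implicit methods \cite{Ha}. Sections~\ref{sec:two} and~\ref{sec:one} prove Theorem~\ref{thm:cost}. Extrapolating symplectic maps preserves $\Omega$ only approximately \cite{CM}, so we extrapolate Hamiltonians and generating functions instead. Making a method symplectic through its discrete action is a known idea \cite{PSZC}, but it ordinarily needs derivatives of $f$. Two further devices come from algebraic complexity: computing and uncomputing in a fixed number of registers \cite{BC}, and saving registers through a degenerating parameter \cite{BIZ}.

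\section{Extended Phase Space Integrators with Isotropic Projection}\label{sec:method}

\subsection{Definition of the Method}
Let $E$ be a real vector space with a nondegenerate symmetric bilinear form $\ip{\cdot}{\cdot}$ of signature $(m+1,m)$. Fix a decomposition
\[
E=\R e\oplus L_-\oplus L_+,\qquad \ip ee=1,
\]
where $L_\pm\subset e^\perp$ are $m$-dimensional and isotropic, i.e., the form vanishes on each of them. Our extended phase space is $V\otimes E$, with
\[
\hat\Omega(z\otimes a,z'\otimes a')=\Omega(z,z')\ip a{a'}.
\]
For $P\in V\otimes E$ and $a\in E$, write $P_a=\ip Pa\in V$. The Hamiltonian vector field of a function $G(P_{a_1},\dots,P_{a_k})$ is $\sum_i\J\nabla_iG\otimes a_i$.

Call $\ell\in E$ \emph{admissible} if $\ip\ell\ell=0$ and $\ip\ell e=1$. Then $P_\ell$ is constant along the flow of $H(P_\ell)$, so this flow is the explicit \emph{shear}
\[
\Psi^\ell_t(P)=P+t\,f(P_\ell)\otimes\ell .
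\]

\begin{definition}[Isotropic projection]\label{def:method}
Given a map $\hat\Phi_h$ of $V\otimes E$ and $z\in V$, find $\mu\in V\otimes L_-$ such that, for some $z'\in V$,
\begin{equation}\label{eq:proj}
\hat\Phi_h(z\otimes e+\mu)\in z'\otimes e+V\otimes L_+,
\end{equation}
and set $\Phi_h(z)=z'$.
\end{definition}

\subsection{Existence, Order, and Symmetry}
A \emph{reflection} is an isometric involution $\sigma$ of $E$ that fixes $e$ and exchanges $L_-$ and $L_+$. For a family of diffeomorphisms $W_h$ of $V\otimes E$, put $W_h^*=\sigma\circ W_{-h}^{-1}\circ\sigma$. If $W_h$ is a product of shears $\Psi^{\ell_i}_{b_ih}$ with $b_i$ and $\ell_i$ even in $h$, then $W_h^*$ is the product of the $\Psi^{\sigma\ell_i}_{b_ih}$ in reverse order.

\begin{proposition}\label{prop:basic}
Let $\hat\Phi_h(P)$ be smooth in $(h,P)$, with $\hat\Phi_0=\id$.
\begin{enumerate}
\item[(a)] For $z$ in a compact set and small $h$, \eqref{eq:proj} has a unique small solution $\mu$, which is smooth in $(h,z)$.
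\item[(b)] If some $\tilde\mu=O(h)$ in $V\otimes L_-$ satisfies \eqref{eq:proj} with $z'=\varphi_h(z)$ up to $O(h^{r+1})$, then $\Phi_h=\varphi_h+O(h^{r+1})$.
\item[(c)] If $\hat\Phi_h=W_h^*\circ W_h$, then $\Phi_{-h}=\Phi_h^{-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition \eqref{eq:proj} says that the $V\otimes L_-$ component of $\hat\Phi_h(z\otimes e+\mu)$ vanishes. At $h=0$ this component is $\mu$, so the implicit function theorem gives (a). It also gives $\mu-\tilde\mu=O(h^{r+1})$, and hence (b).

In (c) we have $\hat\Phi_{-h}^{-1}=\sigma\hat\Phi_h\sigma$. Thus $\hat\Phi_h(P)=P'$ implies $\hat\Phi_{-h}(\sigma P')=\sigma P$, which is \eqref{eq:proj} for a step $-h$ from $z'$ to $z$.
\end{proof}

\subsection{Symplecticity and Classification}
Every admissible vector has the form $e-v+u$, with $v\in L_-$, $u\in L_+$, and $\ip uv=1/2$.

\begin{theorem}[Symplecticity and classification]\label{thm:proj}
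If $\hat\Phi_h$ is symplectic, then so is $\Phi_h$. For $\hat\Phi_h=\Psi^{\ell_s}_{b_sh}\circ\dots\circ\Psi^{\ell_1}_{b_1h}$ with $\ell_i=e-v_i+u_i$, the map $\Phi_h$ is the Runge--Kutta method with weights $b_j$ and
\begin{equation}\label{eq:tableau}
a_{ij}=\begin{cases}b_j\ip{u_i}{v_j},&j\ge i,\\ b_j\bigl(1-\ip{u_j}{v_i}\bigr),&j<i.\end{cases}
\end{equation}
These are exactly the symplectic Runge--Kutta methods of implicit rank at most $m$.
\end{theorem}

\begin{proof}
On each subspace $V\otimes(\R e\oplus L_\pm)$, the form $\hat\Omega$ is the pull-back of $\Omega$ by $P\mapsto P_e$. Pulling back the identity $\hat\Phi_h^*\hat\Omega=\hat\Omega$ by $z\mapsto z\otimes e+\mu(z)$ therefore gives $\Phi_h^*\Omega=\Omega$.

For a product of shears, let $Y_i$ be the argument of $f$ in the $i$th shear. Condition \eqref{eq:proj} means that $\mu=h\sum_jb_jf(Y_j)\otimes v_j$ and $z'=z+h\sum_jb_jf(Y_j)$. Hence
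\[
Y_i=z+h\sum_jb_j\ip{u_i}{v_j}f(Y_j)+h\sum_{j<i}b_j\ip{\ell_i}{\ell_j}f(Y_j).
\]
Since $\ip{\ell_i}{\ell_j}=1-\ip{u_i}{v_j}-\ip{u_j}{v_i}$, this is \eqref{eq:tableau}. It satisfies \eqref{eq:sympl} and has implicit rank at most $m$.

Conversely, the form pairs $L_+$ and $L_-$ nondegenerately. So a method of implicit rank at most $m$ with nonzero weights satisfies the first line of \eqref{eq:tableau} for some $u_i$ and $v_j$. Condition \eqref{eq:sympl} then gives $\ip{u_i}{v_i}=1/2$ and the second line.
\end{proof}

For $m=1$ we use coordinates $(z,w,\lambda)\in V^3$ in which $\hat\Omega=\Omega_z+\Omega_w-\Omega_\lambda$. The initial condition is $w=\lambda$, the terminal condition is $w=-\lambda$, and $w\mapsto-w$ is a reflection.

To recover the theorem of \cite{JO}, put $(q,y)=z+\lambda$ and $(x,p)=z-\lambda$, so that $dq\wedge dp+dx\wedge dy=2(\Omega_z-\Omega_\lambda)$, and let $\hat\Phi_h$ act only on $(z,\lambda)$. Then \eqref{eq:proj} says that $\lambda$ changes sign, which is the symmetric projection.

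For $m=1$ the $u_i$ are arbitrary nonzero numbers, with $\ip{u_i}{v_j}=u_i/(2u_j)$. The splitting methods of \cite{JO} have $u_i=\pm1$. Taking instead $b_1=b_2=1/2$ and $u_1/u_2=1-2/\sqrt3$ gives the two-stage Gauss method, which has order four.

\section{Highest Order with Positive Weights}\label{sec:positive}
Let $c_i=\sum_ja_{ij}$. We use the standard simplifying assumptions, each imposed for $1\le k\le q$:
\[
B(q)\colon\ \sum_ib_ic_i^{k-1}=\frac1k,\qquad
C(q)\colon\ \sum_ja_{ij}c_j^{k-1}=\frac{c_i^k}k,\qquad
D(q)\colon\ \sum_ib_ic_i^{k-1}a_{ij}=\frac{b_j(1-c_j^k)}k.
\]

\subsection{Upper Bound}
Suppose that the weights in \eqref{eq:tableau} are positive and that the order is at least $4m+3$. For $k\le2m+1$, the order conditions for trees with $2k+1$ vertices give
\[
\sum_ib_i\Bigl(\sum_ja_{ij}c_j^{k-1}-\frac{c_i^k}k\Bigr)^2=\frac{1-2+1}{k^2(2k+1)}=0.
\]
So $C(2m+1)$ holds. By $B(4m+3)$ there are at least $2m+2$ distinct nodes. Let $i_1<\dots<i_{m+1}$ be the indices at which the first $m+1$ distinct nodes first occur.

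Choose a nontrivial relation $\sum_k\beta_ku_{i_k}=0$. Then $\sum_k\beta_ka_{i_kj}=0$ for $j\ge i_{m+1}$. By $C(2m+1)$, there are numbers $\beta_k'$ such that
\[
\sum_{k=1}^{m+1}\beta_k\bigl(y(c_{i_k})-y(0)\bigr)=\sum_{k=1}^m\beta_k'\,y'(c_{i_k})
\]
for all polynomials $y$ of degree at most $2m+1$. This identity involves at most $2m+2$ Hermite data, which can be prescribed independently. Hence $\beta_k=0$ unless $c_{i_k}=0$. Only one $\beta_k$ is therefore nonzero, and the corresponding $u_{i_k}$ vanishes. This contradicts $\ip{u_{i_k}}{v_{i_k}}=1/2$, and proves the upper bound in Theorem~\ref{thm:barrier}.

\subsection{Choice of Nodes and Weights}
To attain the bound, we split two stages of the $2m$-stage Gauss method and insert a distant node of small weight into each gap. The new nodes will correct the first moment that Gauss quadrature misses.

We work on $[-1/2,1/2]$ and first construct half of the method. Set $n=m+2$ and $x_0=-1/2$. For nodes $x_1,\dots,x_n$ and positive weights $b_1,\dots,b_n$, define
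\[
I_i(g)=g(x_0)+\sum_{j=1}^ib_jg'(x_j),\qquad \Gamma_i(y,\tilde y)=I_i(y\tilde y).
\]
We regard $\Gamma_i$ as a form on the space $\mathcal P$ of polynomials of degree at most $2m$. When it is nondegenerate, let $k_{i,x}\in\mathcal P$ represent evaluation at $x$, and put $K_i(x)=\Gamma_i(k_{i,x},k_{i,x})=k_{i,x}(x)$.

Suppose that $x_0<\dots<x_m$. Let $\eta_0,\dots,\eta_m,\tilde\eta_1,\dots,\tilde\eta_m$ be the basis of $\mathcal P$ dual to the data $y(x_0),\dots,y(x_m),y'(x_1),\dots,y'(x_m)$. Since
\[
\Gamma_m(y,y)=y(x_0)^2+2\sum_{j=1}^mb_jy(x_j)y'(x_j),
\]
the form $\Gamma_m$ has signature $(m+1,m)$, and
\begin{equation}\label{eq:Km}
K_m=\eta_0^2+2\sum_{j=1}^m\frac{\eta_j\tilde\eta_j}{b_j},\qquad K_m(x_m)=0,\qquad K_m'(x_m)=\frac2{b_m}.
\end{equation}
Let $\kappa$ be the coefficient of $x^{4m}$ in $K_m$.

\begin{lemma}\label{lem:kappa}
Let $x_1<\dots<x_m$ be the negative nodes of the $2m$-point Gauss rule, with weights $B_j$, and let $b_j=B_j$ for $j<m$. Then $\kappa$, as a function of $b_m$, has a simple zero $b_m^\circ\in(0,B_m)$.
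\end{lemma}

\begin{proof}
Put $\varpi(x)=(x-x_0)\prod_{1\le j<m}(x-x_j)^2$. The leading coefficients of $\tilde\eta_m$ and $\eta_m$ are $1/\varpi(x_m)>0$ and $-\varpi'(x_m)/\varpi(x_m)^2<0$. Thus $\kappa=\kappa_0-\kappa_1/b_m$ with $\kappa_1>0$, and it suffices to show that $\kappa>0$ at $b_m=B_m$.

Let $\mathsf P$ be the Legendre polynomial of degree $2m$, normalized by $\mathsf P(\pm1/2)=1$. Then $B_j^{-1}=(\frac14-x_j^2)\mathsf P'(x_j)^2$, and $((\frac14-x^2)\mathsf P')'$ vanishes at the zeros of $\mathsf P$. Hence $I_m(g)$ is the sum of the residues of $g/((\frac14-x^2)\mathsf P^2)$ at $x_0,\dots,x_m$. Factor
\[
(\tfrac14-x^2)\mathsf P^2=-C\,U_-U_+,\qquad U_\mp(x)=(x\pm\tfrac12)\prod_{j=1}^m(x\mp x_j)^2,\qquad C>0.
\]
Then
\[
k_{m,x}(x')=-C\,\frac{U_-(x)U_+(x')-U_-(x')U_+(x)}{x-x'}.
\]
Indeed, for generic $x$, pairing the right-hand side with $y\in\mathcal P$ gives $U_-(x)$ times the sum of the residues of $y(x')/((x-x')U_-(x'))$ at the zeros of $U_-$. This equals $y(x)$ by partial fractions. Therefore $K_m=C(U_-U_+'-U_-'U_+)$, and $\kappa=C(1-4\sum_{j=1}^mx_j)>0$.
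\end{proof}

Now set $x_{m+1}=1/\rho$ and $b_{m+1}=t\rho^{4m}$. We impose the $2m+3$ equations
\begin{equation}\label{eq:system}
I_n(x^{2j+1})=0\quad(0\le j\le2m),\qquad \rho^{4m}K_m(1/\rho)=0,\qquad K_{m+1}(x_n)=0
\end{equation}
on the $2m+3$ unknowns $x_1,\dots,x_m,b_1,\dots,b_m,t,x_n,b_n$.

\begin{lemma}\label{lem:nodes}
For small $\rho>0$, system \eqref{eq:system} has a solution with positive weights. As $\rho\to0$, it tends to the data of Lemma~\ref{lem:kappa} with $b_m=b_m^\circ$, $x_n=x_m$, $b_n=B_m-b_m^\circ$, and a finite $t>0$.
\end{lemma}

\begin{proof}
The distant node contributes $kt\rho^{4m+1-k}$ to $I_n(x^k)$. So the system is smooth at $\rho=0$, where $\Gamma_{m+1}=\Gamma_m$ and $\rho^{4m}K_m(1/\rho)=\kappa$. By \eqref{eq:Km} and Lemma~\ref{lem:kappa}, the stated data solve it at $\rho=0$, provided that $2t$ is the error of the Gauss rule on $x^{4m}$. This error is positive.

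We check that the Jacobian is injective. By \eqref{eq:Km}, the last linearized equation says that $x_n$ and $x_m$ have the same variation. The first $2m$ moment equations then force the variations of $x_1,\dots,x_m$, of $b_1,\dots,b_{m-1}$, and of $b_m+b_n$ to vanish, by Hermite interpolation at the distinct positive points $x_j^2$. The remaining moment equation fixes $t$, and the simple zero of $\kappa$ fixes $b_m$. The implicit function theorem now applies.
\end{proof}

\subsection{Construction of Integrator}
\begin{proof}[Completion of the proof of Theorem~\ref{thm:barrier}]
Take the data of Lemma~\ref{lem:nodes}. Let $E=(\mathcal P,\Gamma_m)$, $e=1$, and
\[
L_-=\{y\in\mathcal P: y(x_0)=y'(x_1)=\dots=y'(x_m)=0\}.
\]
This subspace is isotropic, orthogonal to $e$, and of dimension $m$. Define $\ell_i\in E$ and linear maps $\Pi_0,\dots,\Pi_n\colon\mathcal P\to E$ by $\Pi_m=\id$ and
\begin{equation}\label{eq:rec}
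\Pi_iy=\Pi_{i-1}y+b_iy'(x_i)\ell_i,
\end{equation}
where $\ell_i=\tilde\eta_i/b_i$ for $i\le m$, and $\ell_i=\Pi_{i-1}k_{i-1,x_i}$ for $i>m$. We claim that
\begin{equation}\label{eq:eval}
\ip{\ell_i}{\ell_i}=0,\qquad \ip{\Pi_{i-1}y}{\ell_i}=y(x_i).
\end{equation}
For $i\le m$, this holds because the $\tilde\eta_j$ span an isotropic subspace and $\Gamma_m(y,\tilde\eta_i)=b_iy(x_i)$. For $i>m$, suppose inductively that $\ip{\Pi_{i-1}y}{\Pi_{i-1}y}=\Gamma_{i-1}(y,y)$. Then \eqref{eq:eval} follows from $K_{i-1}(x_i)=0$, and \eqref{eq:rec} gives $\ip{\Pi_iy}{\Pi_iy}=\Gamma_i(y,y)$. Since $\Pi_i1=e$, every $\ell_i$ is admissible.

As $\rho\to0$ we have $b_{m+1}y'(x_{m+1})\ell_{m+1}=O(\rho)$. So $\Pi_n$ tends to the invertible map
\[
y\mapsto y+(b_n/b_m)\,y'(x_m)\tilde\eta_m,
\]
which fixes $L_-$ pointwise. The map $Ry(x)=y(-x)$ preserves $\Gamma_n$ by \eqref{eq:system}. Thus $\sigma=\Pi_nR\Pi_n^{-1}$ is an isometric involution of $E$ fixing $e$.

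Put $L_+=\sigma L_-$. In the limit, $L_-\cap L_+=\Pi_n(L_-\cap RL_-)$. This space is zero, since the derivative of an element of $L_-\cap RL_-$ has $2m$ zeros and degree less than $2m$. Hence $E=\R e\oplus L_-\oplus L_+$ for small $\rho$.

For $n<i\le2n$ define
\[
x_i=-x_{2n+1-i},\quad b_i=b_{2n+1-i},\quad \ell_i=\sigma\ell_{2n+1-i},\quad \Pi_i=\sigma\Pi_{2n-i}R.
\]
By Theorem~\ref{thm:proj} and Proposition~\ref{prop:basic}, these $2m+4$ shears give a symmetric symplectic method with positive weights and implicit rank at most $m$.

Relations \eqref{eq:rec} and \eqref{eq:eval} hold for all $i\le2n$. Moreover $\Pi_0y\in y(-1/2)e+L_-$ and $\Pi_{2n}y\in y(1/2)e+L_+$. The calculation leading to \eqref{eq:tableau}, with $y'(x_j)$ in place of $hf(Y_j)$, therefore gives
\[
y(x_i)=y(-1/2)+\sum_ja_{ij}y'(x_j)\qquad(y\in\mathcal P).
\]
So $c_i=x_i+1/2$, and $C(2m)$ holds. The moment equations in \eqref{eq:system} give $B(4m+2)$, and \eqref{eq:sympl} then gives $D(2m)$.

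By Butcher's theorem, $B(r)$, $C(q)$, and $D(q)$ imply order $r$ when $r\le2q+1$ \cite[Theorem~II.7.4]{HNW}. The order is thus at least $4m+1$. A symmetric method has even order, so it is $4m+2$.
\end{proof}

\section{Arbitrary Order with $4d$ Unknowns}\label{sec:two}
From now on $r$ is even. We write
\[
F(z)=\varphi_h(z)-z,\qquad M(z)=\tfrac12\bigl(z+\varphi_h(z)\bigr)
\]
for the chord of the exact flow and its midpoint.

\subsection{Extrapolation}
Choose $\alpha_1,\dots,\alpha_{r/2}$ with $\sum_k\alpha_k=1$ and $\sum_k\alpha_kk^{-2j}=0$ for $1\le j<r/2$. Consider smooth maps $g_k(h,\cdot)$, indexed by $k=1,2,\dots,\infty$. Call this family \emph{regular} if $g_k(0,\cdot)$ is independent of $k$ and, for $N\ge1$, the Taylor coefficient of $h^N$ is a polynomial in $k^{-2}$ of degree less than $N/2$. For a regular family,
\begin{equation}\label{eq:extrap}
\sum_{k=1}^{r/2}\alpha_kg_k=g_\infty+O(h^{r+1}),
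\end{equation}
together with all spatial derivatives. Compositions of regular families are regular, by the chain rule.

If $\chi_\tau$ is a symmetric consistent one-step method, then $(\chi_{h/k})^k$ is regular, with the exact flow as the member $k=\infty$. Indeed, symmetry makes the formal logarithm of $g\mapsto g\circ\chi_\tau$ odd in $\tau$. Composition with $(\chi_{h/k})^k$ therefore has the form $\exp(hL_1+h^3k^{-2}L_3+h^5k^{-4}L_5+\cdots)$.

\subsection{Linearized Hamiltonians}
Let $m=2$. For admissible $\ell$ and $a\perp\ell$, define
\[
\Lambda_{\ell,a}(P)=\ip ae\,H(P_\ell)+\Omega\bigl(f(P_\ell),\,P_a-\ip ae P_\ell\bigr).
\]
This function is linear in $a$, and its vector field has the form $f(P_\ell)\otimes a+(\cdots)\otimes\ell$. For fixed $\ell$ these functions Poisson commute, since their bracket is $\ip a{a'}\Omega(f,f)=0$.

\begin{lemma}\label{lem:fd}
Let $t$ be a constant multiple of $h$. At points within $O(h)$ of $V\otimes e$, the time-$t$ flow of $\Lambda_{\ell,a}$ agrees up to $O(h^{r+1})$ with a product of at most $2r+1$ shears with constant coefficients. The same holds for a product of at most five shears whose coefficients are even functions of $h$. Both products are smooth in $h$ and equal the identity at $h=0$.
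\end{lemma}

\begin{proof}
The space $\{e,\ell\}^\perp$ has signature $(2,1)$, so each of its vectors is a sum of two null vectors. Write $a=\ip ae\ell+\nu_1+\nu_2$ with null $\nu_i\in\{e,\ell\}^\perp$. The three corresponding flows commute, and the first is a shear. For $\nu=\nu_1$ or $\nu_2$, the flow is
\[
P\mapsto P+t\bigl(f(P_\ell)\otimes\nu+Df(P_\ell)P_\nu\otimes\ell\bigr).
\]
The vectors $\ell+j\nu$, $j\in\R$, are admissible and mutually orthogonal. A product of shears along them, with times $td_j$, is therefore
\[
P\mapsto P+t\sum_jd_j\,f(P_\ell+jP_\nu)\otimes(\ell+j\nu).
\]
Take $j=\pm1,\dots,\pm r/2$ with the central difference weights, which satisfy $\sum_jd_jj^k=\delta_{k1}$ for $0\le k\le r$. The error is $O(|t|\,|P_\nu|^r)$, and $P_\nu=O(h)$ because $\nu\perp e$. Alternatively, take $j=\pm h^r$ and $d_j=1/(2j)$. This difference quotient is smooth in $h$, and the error is $O(h^{2r+1})$.
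\end{proof}

\subsection{Construction of Integrator}
Take an orthogonal basis $e,e_1,e_2,g_1,g_2$ of $E$ with squares $1,1,1,-1,-1$. Let $L_\mp$ be spanned by $e_1\pm g_1$ and $e_2\pm g_2$, and let $\sigma$ change the signs of $e_1$ and $e_2$. Set
\[
\zeta=e+e_1,\qquad x=e-e_1+\sqrt2\,g_1+(e_2+g_2),\qquad y=e-e_1+\sqrt2\,g_1-(e_2+g_2).
\]
These vectors are linearly independent and mutually orthogonal. Both $x$ and $y$ are admissible, and $\ip\zeta\zeta=2$.

Consider Hamiltonians of the form
\begin{equation}\label{eq:heis}
G(P)=\Omega\bigl(u(P_x,P_y),P_\zeta\bigr)+v(P_x,P_y),
\end{equation}
and write $\exp G$ for the time-one flow. It fixes $P_x$ and $P_y$. The bracket $[G,G']=2\Omega(u',u)$, which is the derivative of $G'$ along the flow of $G$, depends only on $(P_x,P_y)$ and is central in this class. Hence
\begin{equation}\label{eq:bch}
\exp G'\circ\exp G=\exp(G*G'),\qquad G*G'=G+G'+\tfrac12[G,G'].
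\end{equation}
For fixed $(P_x,P_y)$, the operation $*$ is a Heisenberg group law on the space $N$ of affine functions on $V$.

For $X\in V$, let $T_X\in N$ be the function $\frac14\bigl(H(X)+\Omega(f(X),\cdot-X)\bigr)$. On $V\times V\times N$ consider the two flows
\begin{equation}\label{eq:aug}
\begin{aligned}
(X,Y,g)&\mapsto(X+\tau f(Y),\ Y,\ g*\tau T_Y),\\
(X,Y,g)&\mapsto(X,\ Y+\tau f(X),\ g*\tau T_X).
\end{aligned}
\end{equation}
Starting at $(P_x,P_y,0)$, take $k$ Strang steps of size $h/k$, which amounts to $2k+1$ substeps. The last component, evaluated at $P_\zeta$, is a Hamiltonian $G_k$ of the form \eqref{eq:heis}. Define $G_\infty$ in the same way from the exact flow of the sum of the two vector fields. The family $G_k$ is regular.

\begin{lemma}\label{lem:pass}
For $k<\infty$ and any $c\in\R$, the map $\exp(cG_k)$ is exactly a product of $2(2k+1)$ flows of Hamiltonians $\Lambda_{\ell,a}$, with times that are constant multiples of $h$.
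\end{lemma}

\begin{proof}
Choose $\xi\perp y,\zeta$ with $\ip\xi x=1$. The time-$\tau$ flow $U$ of $\Lambda_{y,\xi}$ adds $\tau f(P_y)$ to $P_x$ and fixes $P_y$ and $P_\zeta$. Since $\frac14\Lambda_{y,\zeta}=T_{P_y}(P_\zeta)$, the time-$\tau$ flow of $\Lambda_{y,\xi+\theta\zeta/4}$ is $U\circ\exp(\theta\tau T_{P_y}(P_\zeta))$. Use this flow for a substep of the first kind in \eqref{eq:aug}, and exchange $x$ and $y$ for the second kind.

Let $\mathcal B(\theta)$ be the product over all $2k+1$ substeps. Move the factors $U$ to the left using $\exp G\circ U=U\circ\exp(G\circ U)$. By \eqref{eq:bch},
\[
\mathcal B(\theta)=\mathcal B(0)\circ\exp(\theta G'+\theta^2G''),
\]
where $G''$ is central and $G'+G''=G_k$. Therefore $\mathcal B(\frac{1-c}2)^{-1}\circ\mathcal B(\frac{1+c}2)=\exp(cG_k)$.
\end{proof}

\begin{lemma}\label{lem:half}
We have $\exp G_\infty(z\otimes e)=M(z)\otimes e+\frac12F(z)\otimes e_1$.
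\end{lemma}

\begin{proof}
By \eqref{eq:bch}, $\exp G_\infty$ is the time-$h$ map of the time-dependent Hamiltonian $(T_{X(t)}+T_{Y(t)})(P_\zeta)$. Here $\dot X=f(Y)$, $\dot Y=f(X)$, and $(X(0),Y(0))=(P_x,P_y)$.

Along the curve $P(t)=z\otimes e+\frac12(\varphi_t(z)-z)\otimes\zeta$, we have $P_x=P_y=z$ and $X(t)=Y(t)=P_\zeta=\varphi_t(z)$. The derivative of $T_X(P_\zeta)$ with respect to $X$ vanishes at $X=P_\zeta$. So the vector field along this curve is $\frac12f(\varphi_t(z))\otimes\zeta=\dot P(t)$. The curve is thus a trajectory, and $P(h)$ is the stated point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}\,\textup{(i)} and \textup{(ii)}]
Compose the maps $\exp(\alpha_kG_k/2)$ for $k=1,\dots,r/2$, and then again in reverse order. The brackets in \eqref{eq:bch} cancel, so the result is $\exp(\sum_k\alpha_kG_k)$. By Lemma~\ref{lem:pass}, it consists of
\[
4\sum_{k=1}^{r/2}(2k+1)=r(r+4)
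\]
flows. Replace each of them as in Lemma~\ref{lem:fd}, and call the product $W_h$. Starting from $z\otimes e$, all intermediate points stay within $O(h)$ of it. Thus \eqref{eq:extrap} and Lemma~\ref{lem:half} give
\[
W_h(z\otimes e)=M(z)\otimes e+\tfrac12F(z)\otimes e_1+O(h^{r+1}).
\]
The same formula for a step $-h$ from $\varphi_h(z)$ has the opposite chord and the same midpoint. Hence $\sigma W_h(z\otimes e)=W_{-h}(\varphi_h(z)\otimes e)+O(h^{r+1})$, that is,
\[
W_h^*\circ W_h(z\otimes e)=\varphi_h(z)\otimes e+O(h^{r+1}).
\]
Apply Proposition~\ref{prop:basic} with $\tilde\mu=0$, and then Theorem~\ref{thm:proj}. There are $2r(r+4)$ flows in total, each costing at most $2r+1$ shears in case (i) and five in case (ii).
\end{proof}

\section{Arbitrary Order with $2d$ Unknowns}\label{sec:one}
For $m=1$, distinct admissible vectors are never orthogonal, so the argument of Lemma~\ref{lem:fd} is unavailable. We use a rescaling that, in the limit, lets us add and compose functions on $V$.

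\subsection{Generating Function}
Define the action
\[
A(z)=\int_0^h\Bigl(H(\varphi_t(z))+\tfrac12\Omega\bigl(\varphi_t(z)-z,\,f(\varphi_t(z))\bigr)\Bigr)\,dt.
\]
Varying $z$ and integrating by parts gives $dA=\Omega(F,dM)$. Hence $S_h=A\circ M^{-1}$, the Poincar\'e generating function, satisfies
\begin{equation}\label{eq:gen}
\J\nabla S_h(M(z))=F(z),\qquad \nabla S_{-h}=-\nabla S_h.
\end{equation}
The operator $g\mapsto g-g\circ M$ raises the order of vanishing in $h$ by one, and $S_h=O(h)$. Applying this operator $r$ times to $S_h$ gives a formula without $M^{-1}$:
\begin{equation}\label{eq:inverse}
S_h=\sum_{j=1}^r(-1)^{j-1}\binom rj\,A\circ M^{j-1}+O(h^{r+1}).
\end{equation}

\subsection{Words and Rescaling}
In the coordinates $(z,w,\lambda)$ of Section~\ref{sec:method}, put $X=z+\lambda$. Let $\Psi_t$ be the shear
\[
\Psi_t(X,w,\lambda)=(X,\,w,\,\lambda-tf(X)).
\]
For a parameter $\gamma\in\R$, let $D_\theta$ be the time-$\theta$ flow of
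\[
\dot X=w,\qquad\dot w=\lambda,\qquad\dot\lambda=\gamma w.
\]
For $\gamma=1$, the map $D_\theta$ comes from an isometry of $E$ that fixes $e$ and preserves each of $L_\pm$. A product of maps $D_\theta$ and $s$ maps $\Psi_t$ is then a product of $s$ admissible shears followed by a single $D_\theta$. This last factor has no effect on \eqref{eq:proj}.

For $\gamma=0$ we use the constant symplectic structure in which a function $G$ has the vector field
\begin{equation}\label{eq:field}
(\dot X,\dot w,\dot\lambda)=(-\J\nabla_\lambda G,\ \J\nabla_wG,\ -\J\nabla_XG).
\end{equation}
In this structure, $\Psi_t$ is the flow of $H(X)$ and $D_\theta$ is the flow of $Q=\Omega(\lambda,w)$.

\begin{definition}
A \emph{word} is a finite product of maps $D_\theta$ and $\Psi_{bh}$, where each $\theta$ and $b$ is a real polynomial in $\delta$, $\varepsilon$, and $\varepsilon^{-1}$, independent of $H$, $d$, $h$, and $\gamma$. Its \emph{cost} is its number of shears. It \emph{realizes} a function $G(X,w,\lambda)$, which may depend on $h$ and $H$, if for every $H$:
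\begin{itemize}
\item it extends to a smooth map of $(\delta,\varepsilon,h,\gamma,X,w,\lambda)$, including $\varepsilon=0$;
\item it is the identity when $\delta=0$;
\item its $\delta$-derivative at $\delta=\varepsilon=\gamma=0$ is the vector field \eqref{eq:field}.
\end{itemize}
\end{definition}

Composing words adds both the realized functions and the costs. Replacing $\delta$ by $c\delta$ multiplies the function by $c$. The next lemma is the key step.

\begin{lemma}[Restriction]\label{lem:restrict}
If $G$ is realized, then $g(X)=G(X,0,0)$ is realized at the same cost. At $\varepsilon=0$, and for all $\delta$ and $\gamma$, the new word equals
\[
(X,w,\lambda)\mapsto\bigl(X,\,w,\,\lambda-\delta\,\J\nabla g(X)\bigr).
\]
\end{lemma}

\begin{proof}
Write the given word as $\id+\delta\,(Y^X,Y^w,Y^\lambda)$ with $Y$ smooth. Replace $(\delta,\gamma)$ by $(\varepsilon^2\delta,\varepsilon^2\gamma)$, and call the result $W$. Let $Z(X,w,\lambda)=(X,\varepsilon w,\varepsilon^2\lambda)$.

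Conjugation by $Z$ turns $\Psi_t$ into $\Psi_{t/\varepsilon^2}$. It turns $D_\theta$ with parameter $\varepsilon^2\gamma$ into $D_{\varepsilon\theta}$ with parameter $\gamma$. So $Z^{-1}WZ$ is a word of the same cost, and it equals
\[
\id+\delta\,(\varepsilon^2Y^X,\ \varepsilon Y^w,\ Y^\lambda)\bigl(\varepsilon^2\delta,\varepsilon,h,\varepsilon^2\gamma,X,\varepsilon w,\varepsilon^2\lambda\bigr).
\]
This map is smooth, and \eqref{eq:field} gives its value at $\varepsilon=0$.
\end{proof}

To compute with these words, introduce the coordinates
\[
y_\pm=X\pm w+\tfrac12\lambda,\qquad y_0=X-\tfrac12\lambda.
\]
They satisfy $X=\frac12y_0+\frac14(y_++y_-)$ and $Q=\frac12\Omega(y_--y_0,y_+-y_0)$. For $\gamma=0$, the word
\[
U^\pm_\tau=D_{\mp1}\circ\Psi_{-\tau/2}\circ D_{\pm1}
\]
is the flow of $H(y_\pm)$ for time $-\tau/2$. It adds $\tau f(y_\pm)$ to $y_\mp$ and fixes $y_\pm$ and $y_0$. We associate with it the increment
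\begin{equation}\label{eq:incr}
a^\pm_\tau=\frac\tau2H(y_\pm)+\frac\tau4\Omega\bigl(y_\pm-y_0,f(y_\pm)\bigr)=\frac\tau2H(y_\pm)\mp\frac12\bigl(Q\circ U^\pm_\tau-Q\bigr).
\end{equation}
Whenever we compose a function with $U^\pm_\tau$, we take $\gamma=0$.

\begin{lemma}\label{lem:substep}
Let $c\in\R$, and let $\tau$ be a constant multiple of $h$. If $G$ is realized, then $G\circ U^\pm_\tau+c\,a^\pm_\tau$ is realized with two more shears.
\end{lemma}

\begin{proof}
If $W$ realizes $G$, take
\[
(U^\pm_\tau)^{-1}\circ W\circ D_{\mp c\delta/2}\circ U^\pm_{(1-c\delta)\tau}\circ D_{\pm c\delta/2}.
\]
This word is smooth and is the identity at $\delta=0$. Since $U^\pm_\tau$ is symplectic for $\gamma=0$, it realizes
\[
\Bigl(G\mp\frac c2Q+\frac{c\tau}2H(y_\pm)\Bigr)\circ U^\pm_\tau\pm\frac c2Q.
\]
By \eqref{eq:incr}, this is the required function.
\end{proof}

\subsection{Construction of Integrator}
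\begin{proof}[Proof of Theorem~\ref{thm:cost}\,\textup{(iii)}]
For $\gamma=0$, the maps $(P,a)\mapsto(U^\pm_\tau(P),\,a+a^\pm_\tau(P))$ are two flows on $V^3\times\R$. Starting from $P=(X,0,0)$ and $a=0$, take $k$ Strang steps of size $h/k$. Let $M_k(X)$ and $A_k(X)$ be the final $X$- and $a$-components. These families are regular. The exact flow has $y_\pm=\varphi_t(X)$ and $y_0=X$, so $M_\infty=M$ and $A_\infty=A$.

Suppose that $g(X)$ is realized. Apply Lemma~\ref{lem:substep} to the $2k+1$ substeps, from last to first, and then apply Lemma~\ref{lem:restrict}. This realizes $g\circ M_k+cA_k$ at an extra cost of $4k+2$. Starting from $g=0$ and repeating $r$ times, we realize any linear combination of $A_k,A_k\circ M_k,\dots,A_k\circ M_k^{r-1}$. Hence
\[
\tilde S_h=\sum_{k=1}^{r/2}\alpha_k\sum_{j=1}^r(-1)^{j-1}\binom rj\,A_k\circ M_k^{j-1}
\]
is realized at cost $r\sum_{k=1}^{r/2}(4k+2)=r^2(r+4)/2$. By \eqref{eq:extrap} and \eqref{eq:inverse}, $\tilde S_h=S_h+O(h^{r+1})$, together with its spatial derivatives.

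Apply Lemma~\ref{lem:restrict} once more, to $\tilde S_h/2$. In the resulting word set $\delta=\gamma=1$ and $\varepsilon=h^{r+2}$. This gives diffeomorphisms $W_h$, smooth in $h$, with $W_0=\id$ and
\[
W_h(X,w,\lambda)=\bigl(X,\,w,\,\lambda-\tfrac12\J\nabla S_h(X)\bigr)+O(h^{r+1}).
\]
The reflection $w\mapsto-w$ commutes with $\Psi_t$ and reverses $D_\theta$. So $\hat\Phi_h=W_h^*\circ W_h$ is a product of maps $D_\theta$ and $r^2(r+4)$ shears. By \eqref{eq:gen},
\[
\hat\Phi_h(X,w,\lambda)=\bigl(X,\,w,\,\lambda-\J\nabla S_h(X)\bigr)+O(h^{r+1}).
\]
Given $z$, start from $w=\lambda=F(z)/2$, so that $X=M(z)$. Up to $O(h^{r+1})$, the image has $w=-\lambda=F(z)/2$ and $X-\lambda=\varphi_h(z)$. Proposition~\ref{prop:basic} now shows that $\Phi_h$ is symmetric and of order $r$. By Theorem~\ref{thm:proj}, for each $h\ne0$ it is a symplectic Runge--Kutta method of implicit rank at most one, with at most $r^2(r+4)$ stages.
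\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} M.~Ben-Or and R.~Cleve, Computing algebraic formulas using a constant number of registers, \emph{SIAM J. Comput.} 21 (1992), 54--58.

\bibitem{BIZ} K.~Bringmann, C.~Ikenmeyer, and J.~Zuiddam, On algebraic branching programs of small width, \emph{J. ACM} 65 (2018), Art.~32.

\bibitem{CM} R.~P.~K. Chan and A.~Murua, Extrapolation of symplectic methods for Hamiltonian problems, \emph{Appl. Numer. Math.} 34 (2000), 189--205.

\bibitem{Gr} W.~B. Gragg, On extrapolation algorithms for ordinary initial value problems, \emph{SIAM J. Numer. Anal.} 2 (1965), 384--403.

\bibitem{Ha} E.~Hairer, Highest possible order of algebraically stable diagonally implicit Runge--Kutta methods, \emph{BIT} 20 (1980), 254--256.

\bibitem{HLW} E.~Hairer, C.~Lubich, and G.~Wanner, \emph{Geometric Numerical Integration}, 2nd ed., Springer, 2006.

\bibitem{HNW} E.~Hairer, S.~P. N{\o}rsett, and G.~Wanner, \emph{Solving Ordinary Differential Equations I}, 2nd ed., Springer, 1993.

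\bibitem{HW} E.~Hairer and G.~Wanner, \emph{Solving Ordinary Differential Equations II}, 2nd ed., Springer, 1996.

\bibitem{JO} B.~Jayawardana and T.~Ohsawa, Semiexplicit symplectic integrators for non-separable Hamiltonian systems, \emph{Math. Comp.} 92 (2023), 251--281; arXiv:2111.10915.

\bibitem{Mc} R.~I. McLachlan, Runge--Kutta methods determined from extended phase space methods for Hamiltonian systems, arXiv:2308.06516.

\bibitem{MDK} K.~Murota, J.~W. Dai, and B.~Koczor, Product formulae with exponentially improved overhead, arXiv:2611.37887.

\bibitem{Oh} T.~Ohsawa, Preservation of quadratic invariants by semiexplicit symplectic integrators for non-separable Hamiltonian systems, arXiv:2208.10546.

\bibitem{PSZC} G.~W. Patrick, R.~J. Spiteri, W.~Zhang, and C.~Cuell, On converting any one-step method to a variational integrator of the same order, arXiv:0903.0907.

\bibitem{Pi} P.~Pihajoki, Explicit methods in extended phase space for inseparable Hamiltonian problems, arXiv:1411.3367.

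\bibitem{Tao} M.~Tao, Explicit symplectic approximation of nonseparable Hamiltonians: algorithm and long time performance, arXiv:1609.02212.

\end{thebibliography}

\end{document}
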